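# Discontinuity of the Quench Susceptibility in Interacting Spin Chains without Eigenstate Thermalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The susceptibility measured after a weak quench is known to be discontinuous at wave number $k=0$ if the energy eigenstates obey conditions resembling the eigenstate thermalization hypothesis (ETH). We prove the discontinuity in interacting nearest-neighbor chains without such an assumption. For the $XXZ$ chain with arbitrary nonzero couplings, in any longitudinal field and at any positive temperature, the quench and isothermal susceptibilities agree at every $0<|k|<\pi$. This holds whether the long-time or the thermodynamic limit is taken first. We also exhibit a quench for which the two sides of the jump are provably the adiabatic and the isothermal susceptibilities. Finally, we prove the discontinuity for almost every nonintegrable $XYZ$ chain in a field, along rings of prime length.

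***Introduction.—*** An isolated spin system responds to a weak, suddenly applied field with a long-time susceptibility $\chi^{\rm qch}$. Chiba, Asano, and Shimizu [1] compared it with the adiabatic and isothermal susceptibilities $\chi^S$ and $\chi^T$. They obtained $\chi^{\rm qch}(0)=\chi^S(0)$ and $\chi^{\rm qch}(k)=\chi^T(k)$ for $k\ne0$, and hence a jump at $k=0$. Each equality requires an ETH-like condition on matrix elements between eigenstates. They treated the free $XY$ chain analytically and tested the interacting $XXZ$ and $XYZ$ chains numerically.

To our knowledge, the condition for $k\neq0$ has remained unproved in these interacting chains. Later work reduced linear thermalization to that of a single observable [2] and examined a momentum-resolved ETH numerically [3]. A nondegenerate spectrum would imply the condition, and nondegeneracy is known for certain chains of prime length [4,5]. Reflection symmetry, however, makes almost all levels of the $XYZ$ family degenerate [6]. Hydrodynamic projection theorems express the long-time response through the conserved charges of wave number $k$ [7], but do not determine those charges.

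In this Letter we show that no such charges contribute in the $XXZ$ chain, including nonlocal ones that are limits of local observables. The proof uses the lattice boost [8], the fusion of two auxiliary spins [9], and Araki's transfer operator [10]. Deriving ergodic properties from a boost goes back to Mautner, and was done for Galilean and relativistic quantum systems by Narnhofer, Thirring, and others [11]. Quasilocality of the charges generated by transfer matrices was developed, in Hilbert–Schmidt norm, in Ref. [12]. For the nonintegrable chain we borrow the use of prime lengths from Refs. [4,5].

***Setup.—*** We consider the ring

$$
H=-\sum_{r=1}^{N}\sum_{\alpha=x,y,z}J_\alpha\sigma^\alpha_r\sigma^\alpha_{r+1}-hM,\qquad M=\sum_r\sigma^z_r . \tag{1}
$$

Its Gibbs state at $0<T=1/\beta<\infty$ is $\langle\cdot\rangle_N$, and that of the infinite chain is $\omega$. Time evolution and translation are denoted by $\alpha_t$ and $\tau_r$. The letter $C$ stands for positive constants that may change from line to line.

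For a local Hermitian operator $A$, let $\delta A$ be its deviation from the mean, and put $\hat A_k=\sum_re^{-ikr}\tau_r\delta A$. The magnetization corresponds to $A=\sigma_0^z$. Define a positive measure by

$$
N^{-1}\langle \hat A_k^\dagger\,\alpha_t(\hat A_k)\rangle_N=\int e^{i\nu t}S_N(k,d\nu).
$$

If the conjugate field is switched on at time zero, the linear response at time $t$ is

$$
\chi_N(k,t)=\int\frac{1-e^{-\beta\nu}}{\nu}\,(1-e^{i\nu t})\,S_N(k,d\nu). \tag{2}
$$

Dropping $e^{i\nu t}$ gives $\chi_N^T(k)$. The quench susceptibility is the long-time average of Eq. (2). Thus

$$
\chi_N^{\rm qch}(k)=\chi_N^T(k)-\beta S_N(k,\{0\}),\qquad
\chi_N^S(k)=\chi_N^T(k)-\frac{\beta|\langle\delta H\,\hat A_k\rangle_N|^2}{N\langle\delta H^2\rangle_N}, \tag{3}
$$

and $\chi_N^{\rm qch}\le\chi_N^S\le\chi_N^T$ [1,13].

We write $\chi_\infty^\bullet(k)=\lim_N\chi_N^\bullet(k_N)$, where $k_N\to k$ is any sequence of allowed wave numbers, with $k_N=0$ if $k=0$. We write $\tilde\chi^{\rm qch}(k)$ for the result of taking $N\to\infty$ *before* the time average. By Araki's estimates, $\chi_\infty^T(k)$ exists and is continuous (Supplemental Material, Sec. A).

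***Main results.—*** Call an operator *neutral* if it commutes with $M$.

(i) Let $J_x=J_y\ne0$ and $J_z\ne0$, with $h$ and $T$ arbitrary. For every neutral local $A$,

$$
\chi_\infty^{\rm qch}(k)=\tilde\chi^{\rm qch}(k)=\chi_\infty^T(k)\qquad(0<|k|<\pi). \tag{4}
$$

If $|J_z|\le|J_x|$, this also holds at $k=\pi$.

(ii) In all these chains the magnetic susceptibility satisfies, in either order of limits,

$$
\chi_\infty^{\rm qch}(0)=0<\chi_\infty^T(0)=\lim_{k\to0}\chi_\infty^{\rm qch}(k). \tag{5}
$$

This includes the easy-axis chain simulated in Ref. [1].

(iii) Suppose in addition that $h=0$ and $|J_z|\le|J_x|$. Group the sites into two-site cells, and quench the strength of the bond inside each cell with cell wave number $p$. Then, in either order of limits,

$$
\chi^{\rm qch}_{\rm cell}(0)=\chi^S_{\rm cell}(0)<\chi^T_{\rm cell}(0)=\lim_{p\to0}\chi^{\rm qch}_{\rm cell}(p). \tag{6}
$$

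(iv) Let $J_x,J_y,J_z,h$ be algebraically independent over $\mathbb Q$, as they are for almost all parameter values. For odd prime $N$ and all allowed $k\ne0$, the magnetic susceptibilities obey

$$
0\le\chi_N^T(k)-\chi_N^{\rm qch}(k)\le CN^{-1/6}. \tag{7}
$$

Along these lengths,

$$
\lim_{k\to0}\chi_\infty^{\rm qch}(k)-\limsup_N\chi_N^{\rm qch}(0)\ge\frac{T}{c_h}\Big(\frac{\partial m}{\partial T}\Big)^2, \tag{8}
$$

where $m=\omega(\sigma_0^z)$ and $c_h$ is the specific heat. The right side is positive except possibly at isolated temperatures.

***Reduction of (i) to conserved charges.—*** Let $\mathcal E$ be the algebra of neutral operators of the infinite chain with exponentially decaying tails in operator norm. Following Ref. [7], set

$$
\langle A,B\rangle_k=\sum_re^{-ikr}\omega(\delta A^\dagger\,\tau_r\delta B).
$$

Removing null vectors and completing gives a Hilbert space $\mathcal H_k$ in which local operators are dense. Time evolution acts unitarily on it. The invariant vectors form the space $\mathcal Q_k$ of conserved charges of wave number $k$.

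Let $S(k,d\nu)$ be the spectral measure of $A$ in $\mathcal H_k$. Its atom at zero is the squared norm of the projection of $A$ onto $\mathcal Q_k$. Section A gives

$$
\tilde\chi^{\rm qch}(k)=\chi_\infty^T(k)-\beta S(k,\{0\}),\qquad
\limsup_NS_N(k_N,\{0\})\le S(k,\{0\}). \tag{9}
$$

It therefore suffices to prove $\mathcal Q_k=\{0\}$.

***Proof of (i).—*** A rotation by $\pi$ about $z$ on every other site reverses $J_x=J_y$. On neutral operators it commutes with translations, so we may take $\Delta=J_z/J_x>0$. We parametrize the three regimes as follows:

- For $\Delta<1$, let $\phi=\sin$ and $\Delta=\cos\eta$ with $0<\eta<\pi/2$.
- For $\Delta=1$, let $\phi(u)=u$ and $\eta=1$.
- For $\Delta>1$, let $\phi=\sinh$ and $\Delta=\cosh\eta$ with $\eta>0$.

The six-vertex matrix [14] is

$$
R(u)=\begin{pmatrix}a&0&0&0\\0&b&c&0\\0&c&b&0\\0&0&0&a\end{pmatrix},\qquad a=\phi(\eta+u),\quad b=\phi(u),\quad c=\phi(\eta).
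$$

With $\tilde a=\phi(\eta-u)$, we have $R(u)R(-u)=a\tilde a=c^2-b^2$ and $a-\tilde a=2\Delta b$. Let $\check R$ be $R$ multiplied by the swap of its two spins.

Introduce auxiliary spins I and II, and let $G=\check R_{\rm I,II}(2u)$. Its eigenvalues are $\phi(\eta+2u)$, twice, and $\phi(\eta)\pm\phi(2u)$. They are positive for $0\le u<\eta/2$. Only the singlet eigenvalue vanishes as $u\to\eta/2$. Define

$$
L_r=\frac{G^{-1/2}R_{{\rm I},r}(-u)R_{{\rm II},r}(u)G^{1/2}}{a\tilde a},\qquad U_{m,n}=L_nL_{n-1}\cdots L_m .
$$

For local $A$ supported on sites $\le n$, and with $P_s$ the auxiliary singlet projector, put

$$
\Theta_uA=\lim_{m\to-\infty}U_{m,n}^{-1}AU_{m,n},\qquad
\Pi_u=\lim_{m\to-\infty}U_{m,0}^{-1}P_sU_{m,0}. \tag{10}
$$

We use three lemmas, proved in Secs. B–D.

**Lemma 1.** For $0\le u<\eta/2$, the gate $L$ is unitary. The limits (10) exist in norm and act trivially on the auxiliary spins. The map $\Theta_u$ commutes with translations, preserves $\omega$, and extends to an isometry of $\mathcal H_k$. There is $p_0>0$ with $\omega(\Pi_u)\ge p_0$ for all such $u$. As $u\to\eta/2$, $L$ converges to a unitary $L_*$ that commutes with $P_s$ and is a scalar on its range.

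**Lemma 2.** If $q\in\mathcal Q_k$, then $\Theta_uq=e^{-2ik}q$ for $0\le u<\eta/2$.

**Lemma 3.** For local $A$ and $k\ne0$, the functions $k'\mapsto\langle A,\Theta_uA\rangle_{k'}$ are Lipschitz near $k$, uniformly for $u$ near $\eta/2$.

Suppose $q\in\mathcal Q_k$ has norm one, with $0<|k|<\pi$. For small $\epsilon>0$, choose a neutral local $A$ with $\omega(A)=0$, $\|A\|_k=1$, and $\|A-q\|_k<\epsilon$. Lemmas 1 and 2 give

$$
|\langle A,\Theta_uA\rangle_k-e^{-2ik}|\le2\epsilon .
$$

Form the wave packet $\mathbb A=\ell^{-1/2}\sum_{r=1}^{\ell}e^{-ikr}\tau_rA$. Then $\omega(\mathbb A^\dagger\Theta_u\mathbb A)$ is a Fejér mean of the function in Lemma 3, which is bounded by $\sup_{k'}\|A\|_{k'}^2$. Hence a single $\ell$, *independent of $u$* near $\eta/2$, gives

$$
|\omega(\mathbb A^\dagger\mathbb A)-1|\le\epsilon,\qquad
|\omega(\mathbb A^\dagger\Theta_u\mathbb A)-e^{-2ik}|\le3\epsilon .
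$$

With $\|X\|_\omega^2=\omega(X^\dagger X)$, it follows that

$$
\|\Theta_u\mathbb A-e^{-2ik}\mathbb A\|_\omega^2\le8\epsilon. \tag{11}
$$

The projector $\Pi_u$ is supported on sites $\le0$. Translate $\mathbb A$ far to the right, which preserves Eq. (11). By clustering, one fixed translation gives $\|\Pi_u\mathbb A\|_\omega^2\ge p_0/2$ for all $u$. If $\mathbb A$ is now supported in $[1,n]$, Lemma 1 implies

$$
\|\Pi_u(\Theta_u\mathbb A-\mathbb A)\|=\|P_s(U_{1,n}^\dagger\mathbb AU_{1,n}-\mathbb A)\|\longrightarrow0\qquad(u\to\eta/2).
$$

Left multiplication by $\Pi_u$ does not increase $\|\cdot\|_\omega$. Applying it in Eq. (11), we obtain

$$
|1-e^{-2ik}|^2\,p_0/2\le8\epsilon .
$$

This is impossible for small $\epsilon$. Thus $\mathcal Q_k=\{0\}$, and Eq. (4) follows. The case $k=\pi$ with $\Delta\le1$ is treated at the end of Sec. D. ∎

***Proofs of (ii) and (iii).—*** Since $M$ is conserved, its response at $k=0$ vanishes at all times. Section A shows that $\chi_\infty^T(0)>0$. Equation (4) and the continuity of $\chi_\infty^T$ give Eq. (5).

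For (iii), take $N$ even and let $e$ be the bond energy. The quenched observable is

$$
\sum_je^{-ipj}\tau_{2j}\delta e=\tfrac12(\hat e_{p/2}+\hat e_{p/2+\pi}).
$$

Cross terms vanish by translation invariance. Each susceptibility per site is therefore

$$
\chi^\bullet_{\rm cell}(p)=\tfrac14[\chi_e^\bullet(p/2)+\chi_e^\bullet(p/2+\pi)].
$$

Because $\hat e_0=\delta H$, we have $\chi_e^{\rm qch}(0)=\chi_e^S(0)=0$, whereas $\chi_e^T(0)=Tc_h>0$. At every nonzero wave number, including $\pi$, the three susceptibilities agree by (i) and Eq. (3). This proves Eq. (6), with a jump of $Tc_h/4$. ∎

***Proof of (iv).—*** Let $P_K$ project onto crystal momentum $K$. Section E proves the following.

**Lemma 4.** Under the assumptions of (iv), sectors $K$ and $K'$ share an energy only if $K'=\pm K$. Moreover, $\langle P_K\rangle_N\le CN^{-1/3}$.

The operator $\hat A_k$ changes momentum by $k$. Since $N$ is odd, exactly one sector $K$ is mapped to $-K$, and only this sector contributes to $S_N(k,\{0\})$. The Cauchy–Schwarz inequality and the fourth-moment bound (S2) give

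$$
S_N(k,\{0\})\le N^{-1}\langle P_K\rangle_N^{1/2}\big\langle(\hat A_k^\dagger\hat A_k)^2\big\rangle_N^{1/2}\le CN^{-1/6}.
$$

This is Eq. (7). Equation (8) follows from $\chi_N^{\rm qch}(0)\le\chi_N^S(0)$. Finally, $m$ is analytic in $\beta$ [10] and equals $\beta h+O(\beta^2)$ with $h\neq0$. The zeros of $\partial m/\partial T$ are therefore isolated. ∎

***Discussion of the remaining cases.—*** Result (i) gives no relaxation rate, and leaves the single wave number $k=\pi$ open when $|J_z|>|J_x|$. That point does not affect the discontinuity at zero. Result (iv) takes the time average first, as in Ref. [1]. We have not proved $\chi^{\rm qch}(0)=\chi^S(0)$ for the nonintegrable chain, so Eq. (8) is only a lower bound on its jump.

***Relation to Kubo formula.—*** At imaginary frequency, the Kubo susceptibility is

$$
\chi_N^{\rm Kubo}(k,i\varepsilon)=\varepsilon\int_0^\infty e^{-\varepsilon t}\chi_N(k,t)\,dt.
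$$

Taking $N\to\infty$ and then $\varepsilon\to+0$ gives $\tilde\chi^{\rm qch}(k)$. For the magnetization of the $XXZ$ chain, (i) and (ii) thus yield

$$
\lim_{\varepsilon\to+0}\lim_{N\to\infty}\chi_N^{\rm Kubo}(k,i\varepsilon)=\chi_\infty^{\rm qch}(k)\qquad(|k|<\pi).
$$

This establishes, for that chain, the identity left open in the last footnote of Ref. [1].

In conclusion, the discontinuity of the quench susceptibility holds in interacting nearest-neighbor chains with no hypothesis on their eigenstates.

---

## Supplemental Material

### A. Equilibrium estimates

We use three published facts about chains with bounded finite-range interactions.

**(F1) Complex-time locality [10].** At a fixed complex time, an evolved local operator is bounded and has tails decaying faster than any exponential, uniformly in the chain length. If $H-H'$ consists of a bounded number of bounded local terms, then $e^{-\beta H'/2}e^{\beta H/2}$ and its inverse are likewise bounded and localized near those terms. In particular, the two Gibbs matrices satisfy $C^{-1}\rho\le\rho'\le C\rho$.

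**(F2) Uniqueness and clustering [10].** A translation-invariant chain has a unique KMS state $\omega$, which is faithful and analytic in $\beta$. For $X,Y$ supported on opposite half-lines at distance $r$,

$$
|\omega(XY)-\omega(X)\omega(Y)|\le Ce^{-r/C}\|X\|\|Y\|.
$$

The open-chain Gibbs states on $[1,n]$ converge to a half-chain state $\omega_+$.

**(F3) Lieb–Robinson bound [15].** An evolved local operator is within $Ce^{-j/C}$ of one supported in $[-j,j]$ whenever $j\ge v|t|$. The velocity $v$ depends only on the interaction.

By (F1), cutting out an interval and adding boundary terms, or closing it into a ring, changes the Gibbs state by a bounded factor. For positive $X$ on that interval,

$$
\langle X\rangle\le C\,\omega(X). \tag{S1}
$$

Next, let $\mathbb X_1,\dots,\mathbb X_4$ each be a sum of $O(\ell)$ consecutive translates, with phases, of a fixed centered operator with exponential tails. For ordered positions $r_1\le\dots\le r_4$, (F2) bounds the expectation by $Ce^{-\max(r_2-r_1,\,r_4-r_3)/C}$. Hence

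$$
|\omega(\mathbb X_1\mathbb X_2\mathbb X_3\mathbb X_4)|\le C\ell^2. \tag{S2}
$$

By Eq. (S1), the same bound holds on a ring for positive fourth moments of sums of single-site operators.

*Thermodynamic limit.* By (F1), $\langle X\rangle_N=\omega(\mathcal K^\dagger X\mathcal K)/\omega(\mathcal K^\dagger\mathcal K)$, with $\mathcal K$ localized near sites $0$ and $N$. Let $X$ lie in the middle two thirds of $[1,N]$. Truncate $\mathcal K$ at distance $\epsilon N$ from the ends, and expand $\mathcal K^\dagger\mathcal K$ into $e^{O(\epsilon N)}$ products of a left and a right operator. For small $\epsilon$, (F2) gives

$$
|\langle X\rangle_N-\omega(X)|\le Ce^{-N/C}\|X\|.
$$

Any two sites of the ring can be translated well inside this middle region. Thus connected two-point functions at fixed complex times converge, and decay exponentially in distance uniformly in $N$.

It follows that $\chi_N^T$ and $\chi_N(k,t)$ converge, that $\chi_\infty^T$ is continuous, and that $S_N(k_N,\cdot)\to S(k,\cdot)$ weakly. The spectral theorem and the portmanteau theorem give the two parts of Eq. (9).

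*Strict positivity.* Let $Q=\sum_r\tau_rA$ be $M$ or $H$, and choose a local $B$ with $B'=[Q,B]^\dagger\ne0$. The KMS condition gives

$$
\sum_r\omega\big(\tau_r\delta A\,(BB'-B'\alpha_{i\beta}B)\big)=\omega([Q,B]B')>0.
$$

By Cauchy–Schwarz, $\|A\|_0>0$. Hence $c_h>0$, and the magnetic $\chi_\infty^T(0)=\beta\|\sigma_0^z\|_0^2$ is positive when $M$ is conserved.

### B. Proof of Lemma 1

*Unitarity and the limiting gate.* The Yang–Baxter equation reads [14]

$$
\check R_{12}(v)R_{02}(w+v)R_{01}(w)=R_{02}(w)R_{01}(w+v)\check R_{12}(v). \tag{S3}
$$

Put $\mathcal L(w)=R_{\rm I}(w-u)R_{\rm II}(w+u)$, and let $\hat{\mathcal L}$ be obtained by $u\to-u$. Equation (S3) gives $\mathcal LG=G\hat{\mathcal L}$. At $w=0$ we also have $\hat{\mathcal L}\mathcal L^\dagger=(a\tilde a)^2$. Thus $\mathcal LG\mathcal L^\dagger=(a\tilde a)^2G$, and $L$ is unitary.

For every $w$,

$$
G^{-1/2}\mathcal LG^{1/2}=G^{1/2}\hat{\mathcal L}G^{-1/2}.
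$$

Work in the eigenbasis of $G$, and for each matrix element use the side with the smaller eigenvalue ratio. This shows that $L'=G^{-1/2}\mathcal L'(0)G^{1/2}/(a\tilde a)$ is bounded uniformly in $u$. It also shows that the singlet–triplet blocks of $L$ tend to zero as $u\to\eta/2$. The diagonal blocks converge. By spin conservation and global spin-flip symmetry, the singlet block commutes with $\sigma^z$ and $\sigma^x$, so it is a scalar.

*One auxiliary spin.* Denote its Pauli operators by $s^\pm,s^z$, and take the basis $\xi=(s^+,\sqrt{\Delta/2}\,s^z,s^-)$ of traceless matrices. Direct multiplication gives

$$
R^{-1}\xi_iR=O_i+\sum_jW_{ij}\xi_j,
$$

where $O_i$ and $W_{ij}$ act only on the physical spin, and

$$
W=\frac{b}{a\tilde a}\begin{pmatrix}
\tilde a n_\uparrow-an_\downarrow&-g\sigma^+&0\\
-g\sigma^-&-b&g\sigma^+\\
0&g\sigma^-&\tilde a n_\downarrow-an_\uparrow
\end{pmatrix},\qquad g=\sqrt{2\Delta}\,c.
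$$

Here $n_{\uparrow,\downarrow}=(1\pm\sigma^z)/2$. After $n$ sites, the part of an auxiliary operator that still acts on the auxiliary spin is given by $W_n\cdots W_1$.

Apart from its prefactor, $W$ consists of two scalar blocks $-a$ and two blocks

$$
\begin{pmatrix}\tilde a&\pm g\\ \pm g&-b\end{pmatrix}.
$$

On $\operatorname{Re}u=\eta/2$ we have $\tilde a=b^*$ and $|a|^2=|b|^2+g^2$, so $W$ is unitary there. Replacing $u$ by $-u$ replaces every physical Pauli matrix by its negative. On the chain this is transposition followed by a unitary conjugation, which preserves the norm of each entry of the product.

The entries of $W_n\cdots W_1$ are therefore bounded analytic functions in $|\operatorname{Re}u|<\eta/2$, with norm at most one on both boundary lines. They vanish to order $n$ at $u=0$. The Schwarz lemma gives

$$
\|(W_n\cdots W_1)_{ij}\|\le|\tan(\pi u/2\eta)|^n. \tag{S4}
$$

Thus the single-spin version of the first limit in Eq. (10), which we call $\theta_uA$, exists throughout this strip. It is analytic in $u$, with locally uniform exponential tails.

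*Two auxiliary spins.* Fix $0<u<\eta/2$. Call an auxiliary matrix $X$ *forgotten* if the distance of $U_{m,0}^\dagger XU_{m,0}$ from the chain algebra tends to zero. Since $U$ is unitary, the forgotten matrices form a $*$-algebra.

By Eq. (S4), this algebra contains $G^{-1/2}X_{\rm II}G^{1/2}$ for every matrix $X_{\rm II}$ on spin II. It also contains their adjoints. After conjugation by $G^{1/2}$, it therefore contains all $X_{\rm II}$ as well as

$$
G^{-1}s_{\rm II}^zG=R(2u)^{-1}s_{\rm I}^zR(2u).
$$

The last operator has nonzero $s_{\rm I}^\pm s_{\rm II}^\mp$ components, by the middle row of $W$. Multiplying by matrices on spin II isolates $s_{\rm I}^\pm$. Hence every auxiliary matrix is forgotten. At $u=0$ this holds trivially, and $\Theta_0=\tau_{-2}$.

Consequently, some finite product of the $15\times15$ analogues of $W$ has norm below one. This inequality persists under small complex changes of $u$, and submultiplicativity gives exponential decay. The limits (10) thus exist and are analytic, with locally uniform exponential tails, in a complex neighborhood of $[0,\eta/2)$. For real $u$, $\Theta_u$ is a translation-covariant $*$-homomorphism that preserves neutrality.

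*Invariance and the singlet weight.* Let

$$
\mathsf h_r=\check R'_{r,r+1}(0)/c=\big[\sigma_r^x\sigma_{r+1}^x+\sigma_r^y\sigma_{r+1}^y+\Delta(1+\sigma_r^z\sigma_{r+1}^z)\big]/2c.
$$

Differentiating Eq. (S3) at $v=0$ gives

$$
[\mathsf h_r,R_{r+1}R_r]=R_{r+1}R_r'-R_{r+1}'R_r. \tag{S5}
$$

By the product rule, the same identity holds for $L$ and $L'$. Summing over $m\le r<n$ yields

$$
U_{m,n}^\dagger\Big(\sum\mathsf h_r+L_n'L_n^{-1}\Big)U_{m,n}=\sum\mathsf h_r+L_m^{-1}L_m'.
$$

Take Hermitian parts, and use that $U_{m,n}$ conserves the total $z$ spin of the chain and the auxiliary pair. For the open-chain Hamiltonian including the field, we get

$$
U_{m,n}(H_{[m,n]}+V_{\rm in})U_{m,n}^\dagger=H_{[m,n]}+V_{\rm out}.
$$

The terms $V_{\rm in}$ and $V_{\rm out}$ couple the auxiliary pair to sites $m$ and $n$, respectively. They are bounded uniformly in $u$. The two Gibbs states thus satisfy $\langle U^\dagger XU\rangle_{\rm in}=\langle X\rangle_{\rm out}$.

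First take $X$ local and send both ends to infinity. Uniqueness of the KMS state gives $\omega(\Theta_uX)=\omega(X)$, so $\Theta_u$ preserves $\langle\cdot,\cdot\rangle_k$.

Next take $X=P_s$ and $n=0$. By (F1), $\langle P_s\rangle_{\rm out}\ge C^{-1}$. By Eq. (S1), with the auxiliary pair as an extra site, $\limsup_m\langle U^\dagger P_sU\rangle_{\rm in}\le C\omega(\Pi_u)$. Both constants are independent of $u$, which gives $p_0$. ∎

### C. Proof of Lemma 2

Define derivations on $\mathcal E$ by

$$
\mathcal B=i\sum_rr[\mathsf h_r,\cdot\,],\qquad
\mathcal D_1=i\sum_r[\mathsf h_r,\cdot\,],\qquad
\mathcal D_{n+1}=[\mathcal B,\mathcal D_n].
$$

They satisfy $\mathcal B\tau_r=\tau_r(\mathcal B+r\mathcal D_1)$. The ladder property of the boost [8] states that $\mathcal D_n=i[Q_n,\cdot\,]$, where the $Q_n$ are translation-invariant finite-range Hamiltonians commuting with each other and with $M$.

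Their flows preserve $\omega$ by (F2), and so act unitarily on $\mathcal H_k$. On neutral operators, $e^{t\mathcal D_1}$ is the physical evolution with time rescaled.

*Step 1: every $q\in\mathcal Q_k$ is invariant under all these flows.* Assume that $q$ is invariant under $e^{t\mathcal D_n}$. Take a centered neutral local $A$ and a centered $X\in\mathcal E$, and put $Y=e^{t\mathcal D_n}A$. The ladder property gives

$$
\mathcal BY=e^{t\mathcal D_n}(\mathcal BA+t\mathcal D_{n+1}A).
$$

Let $\Gamma_t=\sum_re^{-ikr}\omega(\mathcal B(X^\dagger\tau_rY))$. The Leibniz rule and $\omega\circ\mathcal D_1=0$ give

$$
t\langle X,e^{t\mathcal D_n}\mathcal D_{n+1}A\rangle_k
=\Gamma_t+i\partial_k\langle\mathcal D_1X,Y\rangle_k
-\langle\mathcal BX,Y\rangle_k-\langle X,e^{t\mathcal D_n}\mathcal BA\rangle_k. \tag{S6}
$$

The last two terms are bounded in $t$. We now estimate the first two.

For $\Gamma_t$, the KMS condition gives $\omega(i[\mathsf h_r,Z])=\omega(i(\mathsf h_r-\alpha_{-i\beta}\mathsf h_r)Z)$. Since $[H,\mathsf h_r]$ is a lattice gradient, (F1) shows that

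$$
i(\mathsf h_r-\alpha_{-i\beta}\mathsf h_r)=\tau_rj-\tau_{r+1}j
$$

for a centered $j\in\mathcal E$. Summation by parts gives $\omega(\mathcal BZ)=\sum_r\omega(\tau_r(j)Z)$. Thus

$$
\Gamma_t=\sum_{r,r'}e^{ikr}\omega\big(\tau_{r'}(j)\,\tau_r(X^\dagger)\,Y\big).
$$

Let $v$ be the velocity in (F3) for $Q_n$, and put $\ell=\lceil4vt\rceil$. If $d=\max(|r|,|r'|)\ge\ell$, one of the three centered factors is separated from the other two by a distance of order $d$. That term is at most $Ce^{-d/C}$. Averaging over the position of $Y$ therefore gives $\ell\Gamma_t=\omega(\mathbb J\mathbb X^\dagger\mathbb Y)+o(1)$, where

$$
\mathbb J=\sum_{|r|\le2\ell}\tau_rj,\qquad
\mathbb X=\sum_{|r|\le2\ell}e^{-ikr}\tau_rX,\qquad
\mathbb Y=\sum_{r=1}^{\ell}e^{-ikr}\tau_rY.
$$

Equation (S2) gives $\|\mathbb X\mathbb J^\dagger\|_\omega=O(\ell)$. Invariance of $\omega$ under the flow gives $\|\mathbb Y\|_\omega=O(\sqrt\ell)$. Hence $\Gamma_t=O(\sqrt t)$.

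For the derivative term, put $f_t(k)=\langle\mathcal D_1X,Y\rangle_k$. Its Fourier coefficients are bounded by $Ce^{-|r|/C}$ for $|r|\ge2vt$. Fix a smooth compactly supported function $\zeta(y)=\int\hat\zeta(p)e^{-ipy}dp$ that equals $y$ on $[-2v,2v]$. Then

$$
\frac it\,\partial_kf_t(k)=\int\hat\zeta(p)f_t(k+p/t)\,dp+o(1).
$$

We have $|f_t(k')|\le\|\mathcal D_1X\|_{k'}\|A\|_{k'}$, and this bound is continuous in $k'$. Dividing Eq. (S6) by $t$ gives

$$
\limsup_{t\to\infty}|\langle X,e^{t\mathcal D_n}\mathcal D_{n+1}A\rangle_k|
\le\|\hat\zeta\|_1\,\|\mathcal D_1X\|_k\,\|A\|_k. \tag{S7}
$$

The constant $\|\hat\zeta\|_1$ does not depend on $X$.

Choose $X$ as a long but finite time average, under $e^{t\mathcal D_1}$, of a local approximation to $q$. Then $\|X-q\|_k$ and $\|\mathcal D_1X\|_k$ are both arbitrarily small. Since $q$ is invariant under $e^{t\mathcal D_n}$, Eq. (S7) gives $\langle q,\mathcal D_{n+1}A\rangle_k=0$.

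Summing over tails extends this to $A\in\mathcal E$. Therefore $\langle q,e^{t\mathcal D_{n+1}}A\rangle_k$ is constant in $t$, which completes the induction.

*Step 2: analytic continuation.* For one auxiliary spin, let $U=R_n(w)\cdots R_m(w)$. Multiplying Eq. (S5) by $r$ and summing gives

$$
\partial_wU=\Big[\sum_{r=m}^{n-1}r\mathsf h_r,U\Big]+nR_n'R_n^{-1}U-(m-1)UR_m^{-1}R_m'.
$$

Because $W=O(w)$, each Taylor coefficient of $U^{-1}AU$ is a fixed local chain operator once the ends are far enough away. The boundary terms then drop out of its derivative. Order by order,

$$
\partial_w\theta_w=-i[\mathcal B,\theta_w],\qquad\theta_0=\tau_{-1}.
$$

Since $[\mathcal B,\tau_{-1}]=-\mathcal D_1\tau_{-1}$, every higher coefficient of $\theta_w$ is a linear combination of terms $\mathcal D_{n_1}\cdots\mathcal D_{n_p}\tau_{-1}$ with $p\ge1$.

As formal power series, $\Theta_u=\theta_u\theta_{-u}$. By Step 1, all Taylor coefficients of $\langle q,\Theta_uA\rangle_k$ beyond the zeroth vanish. The analyticity proved in Sec. B then gives

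$$
\langle q,\Theta_uA\rangle_k=e^{-2ik}\langle q,A\rangle_k\qquad(0\le u<\eta/2).
$$

Let $A\to q$. Since $\Theta_u$ is an isometry, $\Theta_uq=e^{-2ik}q$. ∎

### D. Proof of Lemma 3, and the case $k=\pi$

*Step 1: the auxiliary channel.* Define $\Lambda(X)=\frac12\operatorname{tr}_{\rm site}(L_*XL_*^\dagger)$, and put $P_t=1-P_s$. We claim that

$$
\Lambda^n(X)\longrightarrow\sum_{j=s,t}P_j\,\frac{\operatorname{tr}P_jX}{\operatorname{tr}P_j}. \tag{S8}
$$

Write $L^{ij}$ for the blocks of $L_*$ in the physical spin. Order the auxiliary states as the triplet $+,0,-$, followed by the singlet. The diagonal elements of $L_*$ on $|+,\uparrow\rangle$ and $|+,\downarrow\rangle$ are $1$ and $-\varrho$, where

$$
\varrho=(b/a)_{u=\eta/2}=1/(1+2\Delta)\in(0,1).
$$

Spin conservation, spin-flip symmetry, and unitarity now show that $L^{\uparrow\uparrow}$ and $L^{\downarrow\downarrow}$ are diagonal. Their entries have moduli $(1,\varrho,\varrho,1)$ and $(\varrho,\varrho,1,1)$. The other two blocks connect neighboring triplet states with amplitudes of modulus $\sqrt{1-\varrho^2}$.

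Suppose $\Lambda X=zX$ with $|z|=1$ and $X\ne0$. Equality of Hilbert–Schmidt norms forces $L_*XL_*^\dagger=zX$. Then $X$ commutes with every $(L^{ij})^\dagger L^{ij}$, so it is diagonal. The relation $L^{\uparrow\uparrow}X=zXL^{\uparrow\uparrow}$ gives $z=1$. The off-diagonal blocks make $X$ constant on the triplet. Since $\Lambda$ is a Hilbert–Schmidt contraction, Eq. (S8) follows.

*Step 2: Araki's operator with an auxiliary system.* Let $\rho_I$ be the Gibbs matrix of an open interval $I$. By (F1) and (F2), the limit

$$
E_n=\lim_m\rho_{[n+1,m]}^{-1/2}\rho_{[1,m]}^{1/2}=\rho_{[1,n]}^{1/2}\mathcal K_n
$$

exists. The operators $\mathcal K_n^{\pm1}$ are uniformly bounded and localized near site $n$, with superexponential tails. Also $E_{n+l}=\tau_n(E_l)E_n$.

Put $\mathsf p_n=\tau_{-n}\operatorname{tr}_{[1,n]}$. Cyclicity of the trace gives

$$
\omega_+(\mathsf p_n[E_nFE_n^\dagger])=\omega_+(F),\qquad
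\omega_+(\mathsf p_n[XE_nE_n^\dagger])=\omega_+(X), \tag{S9}
$$

the second identity for $X$ supported in $[1,n]$.

Let $\mathbb E_j$ be the normalized partial trace over sites $>j$. We work in the Banach space of operators on the auxiliary system and $[1,\infty)$ with finite norm

$$
|||F|||=\|F\|+\sup_{j\ge0}2^j\|F-\mathbb E_jF\|.
$$

For a unitary gate $L$, define $\mathbb TF=\mathsf p_1[L_1E_1FE_1^\dagger L_1^\dagger]$. Then

$$
\mathbb T^nF=\Psi_n(\mathcal K_nF\mathcal K_n^\dagger),\qquad
\Psi_n(F)=\mathsf p_n\big[U_{1,n}\rho_{[1,n]}^{1/2}F\rho_{[1,n]}^{1/2}U_{1,n}^\dagger\big].
$$

The map $\Psi_n$ is completely positive, and $\Psi_n(1)$ is an auxiliary matrix of trace four. Hence $\|\Psi_n\|\le4$. Moreover, $\mathbb E_j\Psi_n=\Psi_n\mathbb E_{n+j}$. Truncating $F$ and $\mathcal K_n$ at site $n+j$ gives, uniformly in $L$,

$$
|||\mathbb T^nF|||\le C2^{-n}|||F|||+C\|F\|. \tag{S10}
$$

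Thus the powers of $\mathbb T$ are uniformly bounded. Applying Eq. (S10) to $F-\mathbb E_nF$ shows that $\mathbb T^n$ is within $C2^{-n}$ of a finite-rank operator. Every spectral point on the unit circle is therefore an eigenvalue.

*Step 3: for the gate $L_*$, the only such eigenvalue is one.* By Eq. (S9), the operator $\mathbb T_*$ conserves the two weights $w_j(F)=(\operatorname{tr}\otimes\omega_+)(P_jF)$.

Suppose $F\ge0$ has both weights positive. For large $n$, $\mathcal K_n$ asymptotically commutes with $F^{1/2}$. With the positive auxiliary matrix $\sigma_n=\Psi_n(\mathbb E_nF)$, this gives

$$
C^{-1}\sigma_n-o(1)\le\mathbb T_*^nF\le C\sigma_n+o(1).
$$

The upper bound keeps both $\operatorname{tr}P_j\sigma_n$ away from zero. Since $E_l$ is invertible, $\mathbb T_*^l\sigma_n\ge C_l^{-1}\Lambda^l(\sigma_n)$. Fixing a large $l$ and using Eq. (S8), we conclude that

$$
\mathbb T_*^nF\ge\epsilon_F>0\quad\text{for all large }n. \tag{S11}
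$$

In particular, the Cesàro limit $F_0$ of $\mathbb T_*^n1$ is a strictly positive fixed point.

Suppose $\mathbb T_*F=zF$ with $F\ne0$, $|z|=1$, and $z\ne1$. Both weights of $F$ vanish. After changing the phase of $F$, we may assume $F+F^\dagger\ne0$. Choose a real $\lambda$ so that $F_1=F_0+\lambda(F+F^\dagger)$ is positive but not invertible. Equation (S11) applies to $F_1$. Yet $\mathbb T_*^nF_1\to F_1$ along a sequence with $z^n\to1$, a contradiction.

*Step 4: the Lipschitz bound.* Let $A$ be centered and supported in $[1,d]$. Put $f_u(r)=\omega(A^\dagger\Theta_u\tau_rA)$. The operator $\Theta_u\tau_rA$ has norm $\|A\|$ and is supported on sites $\le r+d$. For $r<d$, (F2) therefore gives $|f_u(r)|\le Ce^{-|r|/C}$ uniformly in $u$.

For $r\ge d$, Eq. (S9) and $\omega_+\circ\tau_m\to\omega$ give

$$
f_u(r)=\lim_m\mathsf a_u\mathbb T_u^{\,r-d}\mathsf b_u\mathbb T_u^m(1/4),
$$

with the uniformly bounded maps

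$$
\mathsf b_uF=\mathsf p_d[U_{1,d}E_dFE_d^\dagger A^\dagger U_{1,d}^\dagger],\qquad
\mathsf a_uF=(\operatorname{tr}\otimes\omega_+)\,\mathsf p_d[AU_{1,d}E_dFE_d^\dagger U_{1,d}^\dagger].
$$

Hence, for $|z|<1$,

$$
\sum_{r\ge d}z^rf_u(r)=\lim_mz^d\,\mathsf a_u(1-z\mathbb T_u)^{-1}\mathsf b_u\mathbb T_u^m(1/4).
$$

We have $\mathbb T_u\to\mathbb T_*$ in norm. By Step 3, the resolvent and its $z$ derivative are uniformly bounded for $z$ near $e^{-ik}\ne1$ and $u$ near $\eta/2$. The series is thus uniformly Lipschitz there. It converges absolutely on $|z|=1$ for each $u<\eta/2$, so the bound extends to the circle. This proves Lemma 3. ∎

*The case $k=\pi$ with $\Delta\le1$.* Use one auxiliary spin and the unitary gate $L=R(iy)/\phi(\eta+iy)$, with $y$ real. By Eq. (S4) and the arguments of Secs. B and C, $\theta_{iy}$ preserves $\omega$ and satisfies $\theta_{iy}q=-q$ for $q\in\mathcal Q_\pi$.

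If $\Delta<1$, the gate tends to $L_*=\exp[i\eta(1-s^z\sigma^z)/2]$ as $y\to\infty$. Its channel multiplies $s^\pm$ by $\cos\eta$. Equation (S8) therefore holds with the two eigenprojectors of $s^z$.

If $\Delta=1$, then $L_*=1$. In that case $\mathbb T_*$ is a direct sum of copies of the operator without an auxiliary system, to which Step 3 applies.

In both cases Lemma 3 holds uniformly for large $y$. A unit vector in $\mathcal Q_\pi$ would then give a fixed neutral wave packet with $\|\mathbb A\|_\omega^2\ge1-\epsilon$ and $\|\theta_{iy}\mathbb A+\mathbb A\|_\omega^2\le8\epsilon$, as in Eq. (11). But the product of the limiting gates over the support of $\mathbb A$ commutes with $\mathbb A$. Hence $\theta_{iy}\mathbb A\to\mathbb A$ in norm, a contradiction for small $\epsilon$. ∎

### E. Proof of Lemma 4

*Degeneracies.* Fix $K'\ne\pm K$. The resultant of the characteristic polynomials of these two sectors is a polynomial in the couplings, with algebraic coefficients. It suffices to find one point where it is nonzero.

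Take $J_x=J_y=1$ and $J_z$ small. At $J_z=0$, the Jordan–Wigner eigenstates with $n$ particles are labeled by sets $I\subset\mathbb Z_N$ with $|I|=n$. Their single-particle momenta satisfy $e^{iq}=(-1)^{n-1}e^{2\pi ij/N}$ for $j\in I$, and their total momentum is $2\pi\sum_{j\in I}j/N$.

Put $z_I=\sum_{j\in I}e^{2\pi ij/N}$. The hopping energy is proportional to $\operatorname{Re}z_I$. Wick's theorem gives

$$
\Big\langle\sum_rn_rn_{r+1}\Big\rangle_I=(n^2-|z_I|^2)/N,
$$

where $n_r$ is the occupation of site $r$.

For prime $N$, the only rational relation among the $N$th roots of unity is that their sum vanishes. At fixed $n$, states with equal $\operatorname{Re}z_I$ therefore differ only by reversing unpaired labels, $j\to-j$. A two-body interaction can reverse at most two of them. This would change the total label by $2j_1$ or $2(j_1+j_2)$, both nonzero modulo $N$. By momentum conservation, the interaction is thus diagonal in each degenerate subspace.

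If two energies agree through first order in $J_z$, then both $\operatorname{Re}z_I$ and $|z_I|$ agree. This forces $I'=\pm I$, and hence equal or opposite total momenta. For small $J_z\ne0$, the sectors $K$ and $K'$ therefore have disjoint spectra at fixed $n$. A generic $h$ separates different values of $n$, so the resultant is not identically zero.

*Weight of a sector.* Write $P=P_K$, $p=\langle P\rangle_N$, and $X_r=\sigma_r^x$. By (F1),

$$
C^{-1}p\le\langle X_rPX_r\rangle_N\le Cp.
$$

Let $w_l=N^{-1}\sum_rX_rX_{r+l}$. Then $PX_rX_{r+l}P=Pw_l$, and $w_l$ commutes with every $X_r$. By symmetry, $\omega(X_r)=0$. Parseval's identity and Eqs. (S1) and (S2) give

$$
\sum_l\langle w_l^2\rangle_N=N^{-3}\sum_k\langle(\hat X_k^\dagger\hat X_k)^2\rangle_N\le C.
$$

For $Z=\sum_rX_rPX_r$, repeated use of Cauchy–Schwarz yields

$$
C^{-2}N^2p^2\le\langle Z^2\rangle_N
=\sum_{r,l}\langle X_rPw_lX_{r+l}\rangle_N
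\le CN\sqrt p\,\sum_l\langle w_l^2\rangle_N^{1/2}
\le CN^{3/2}\sqrt p .
$$

Thus $p\le CN^{-1/3}$. ∎

## References

[1] Y. Chiba, K. Asano, and A. Shimizu, Phys. Rev. Lett. **124**, 110609 (2020); arXiv:1911.02456.

[2] Y. Chiba and A. Shimizu, *Key observable for linear thermalization*, arXiv:2303.03868.

[3] R. Patil and M. Rigol, *Eigenstate thermalization for local versus translationally invariant observables*, arXiv:2602.09087.

[4] J. P. Keating, N. Linden, and H. J. Wells, Commun. Math. Phys. **338**, 81 (2015).

[5] N. Shiraishi and H. Tasaki, *Nature abhors a vacuum*, arXiv:2310.18880.

[6] L. Dabelow, C. Eidecker-Dunkel, and P. Reimann, *Basis dependence of eigenstate thermalization*, arXiv:2603.23058.

[7] B. Doyon, arXiv:2011.00611; D. Ampelogiannis and B. Doyon, arXiv:2112.12747.

[8] M. G. Tetel'man, Sov. Phys. JETP **55**, 306 (1982); K. Sogo and M. Wadati, Prog. Theor. Phys. **69**, 431 (1983); H. B. Thacker, Physica D **18**, 348 (1986).

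[9] P. P. Kulish, N. Yu. Reshetikhin, and E. K. Sklyanin, Lett. Math. Phys. **5**, 393 (1981).

[10] H. Araki, Commun. Math. Phys. **14**, 120 (1969); **44**, 1 (1975). See also A. Bluhm, Á. Capel, and A. Pérez-Hernández, Quantum **6**, 650 (2022).

[11] F. I. Mautner, Ann. Math. **65**, 416 (1957); H. Narnhofer and W. Thirring, J. Stat. Phys. **57**, 811 (1989); C. D. Jäkel, H. Narnhofer, and W. F. Wreszinski, arXiv:1005.4235.

[12] E. Ilievski, M. Medenjak, and T. Prosen, Phys. Rev. Lett. **115**, 120601 (2015).

[13] R. M. Wilcox, Phys. Rev. **174**, 624 (1968); M. Suzuki, Physica **51**, 277 (1971).

[14] R. J. Baxter, *Exactly Solved Models in Statistical Mechanics* (Academic Press, London, 1982).

[15] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972).
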